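# Localisation sequences for Iwasawa algebras: general quotients, and a question of Witte

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witte proved that the K-theory localisation sequence attached to $R[[H]]\subset R[[G]]$ splits when $G/H\cong\mathbb Z_p$. We determine exactly which $p$-adic Lie quotients without $p$-torsion can replace $\mathbb Z_p$, and for $G/H\cong\mathbb Z_p^d$ we obtain a Gersten resolution. We then answer Witte's question about the Ore set $S^*$ for groups without $p$-torsion. In degree 2 the sequence is always exact but need not split. In every degree $n\ge3$, and for every prime $p$, it need not even be exact.

## 1. Introduction

For a denominator set $S$ in a ring $\Lambda$ and $n\ge1$, consider

$$0\to K_n(\Lambda)\to K_n(\Lambda_S)\to K_{n-1}(\Lambda,\Lambda_S)\to0. \tag{$L_n$}$$

### Known results

Let $\Lambda=R[[G]]$, where $G$ is a compact $p$-adic Lie group with $G/H\cong\mathbb Z_p$. Let $S$ be Venjakob's canonical Ore set and put $S^*=\bigcup_jp^jS$ [CFKSV]. Burns and Schneider–Venjakob [SV1] split the boundary map in $(L_1)$. The best results I know in higher degrees are Witte's [W].

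* Let $B$ be a skew power series ring over $A$ whose automorphism is inner in $B$. The localisation sequence for the perfect $B$-complexes that are perfect over $A$ splits in all degrees. The main application is to $R[[H]]\subset R[[G]]$ with $G$ profinite and $G/H\cong\mathbb Z_p$. In the Lie case it says that $(L_n)$ is split exact for $S$.
* For coefficients in a $p$-adic integer ring, the sequence for $\Lambda[1/p]\to\Lambda_{S^*}$ also splits.
* For $\Lambda\to\Lambda_{S^*}$, the sequence $(L_1)$ is split exact if $G$ has no element of order $p$. This builds on Burns–Venjakob [BV].

Of the last sequence in all degrees, Witte writes: "It is tempting to hope that it does split if $G$ has no element of order $p$."

### General quotients

Write $\mathcal P$ for the category of perfect $\Lambda$-complexes. Our first theorem has Witte's generality in $R$ and $H$. His result for group rings is the case $Q=\mathbb Z_p$.

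**Theorem 1.** *Let $Q$ be a compact $p$-adic Lie group without elements of order $p$. The following are equivalent.*

1. *Every element of $Q$ has infinite centraliser.*
2. *Let $G$ be any profinite group with $G/H\cong Q$, let $R$ be any pseudocompact ring in which $p$ is topologically nilpotent, and put $\Lambda=R[[G]]$. Let $\mathcal P^H\subset\mathcal P$ consist of the complexes that are perfect over $R[[H]]$. Then for all $n\ge1$ the following sequence is split exact:*
$$0\to K_n(\Lambda)\to K_n(\mathcal P/\mathcal P^H)\to K_{n-1}(\mathcal P^H)\to0 .$$

This covers quotients that have no map onto $\mathbb Z_p$, such as torsion-free open subgroups of $SL_m(\mathbb Z_p)$, $m\ge2$.

For abelian quotients one can localise much further. Let $G$ be a compact $p$-adic Lie group with $Q=G/H\cong\mathbb Z_p^d$, $d\ge1$. Let $R$ be a commutative complete noetherian local ring with residue field $k$ of characteristic $p$. Then $\Lambda=R[[G]]$ is noetherian [W, §3]. We make two choices.

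* Fix an open pro-$p$ subgroup $N\subset H$, normal in $G$, with $[N,N]\subset N^{p^2}$. The $p$-th powers in an open characteristic uniform subgroup of $H$ will do. Let $\mathfrak m$ be the maximal ideal of $R[[N]]$, and put $I=\mathfrak m\Lambda$ and $\bar\Lambda=\Lambda/I=k[[G/N]]$.
* The group $G/N$ is topologically finitely generated with finite commutator subgroup, so its centre is open. Fix an open central subgroup $Z\cong\mathbb Z_p^d$ that acts trivially on $\mathfrak m/\mathfrak m^2$, and put $A=k[[Z]]$.

Then $\bar\Lambda$ is finite free over $A$, and $A$ embeds in $k[[Q]]$. For a prime $\mathfrak p$ of $A$ and $P\in\mathcal P$, put

$$S_{\mathfrak p}=\{s\in\Lambda:\bar s\in\bar\Lambda_{\mathfrak p}^\times\},\qquad \operatorname{Supp}P=\operatorname{Supp}_AH_*(\bar\Lambda\otimes^{L}_\Lambda P).$$

The largest of these sets is $S_H:=S_{(0)}$. For $R=\mathbb Z_p$ it was studied by Ardakov–Brown [AB].

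A continuous character $\chi:Q\to1+tR[[t]]$ induces $\bar\chi:A\to k[[t]]$. Put $\mathfrak p_\chi=\ker\bar\chi$ and $S_\chi=S_{\mathfrak p_\chi}$. If $d=1$ and $\chi$ sends a generator to $1+t$, then $S_\chi=S_H$ is Venjakob's set.

**Theorem 2.** *Every $S_{\mathfrak p}$ is a denominator set. For all $n\ge1$ the following hold.*

1. *For every $\chi$, the sequence $(L_n)$ is split exact for $S_\chi$.*
2. *For $S_H$, the sequence $(L_n)$ is a filtered colimit of split exact sequences. In particular it is pure exact.*
3. *Let $\mathcal T_e=\{P:\dim\operatorname{Supp}P\le e\}$. With connective K-theory, there is an exact sequence*
$$0\to K_n(\Lambda)\to K_n(\Lambda_{S_H})\to K_{n-1}(\mathcal T_{d-1}/\mathcal T_{d-2})\to\dots\to K_{n-d}(\mathcal T_0)\to0.$$

*Parts 1 and 2 also hold for $\Lambda[1/p]$. All the localisations in parts 1 and 2 are injective on $K_0$.*

### Witte's question

Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, and put $S^*=\bigcup_jp^jS_H$.

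**Theorem 3.** *Let $\Lambda=\mathcal O[[G]]$, with $G$ as in Theorem 2 and without elements of order $p$.*

1. *The map $K_n(\Lambda)\to K_n(\Lambda_{S^*})$ is injective for $n\le2$. Hence $(L_2)$ is exact for $S^*$.*
2. *Suppose that $d=1$, that $p$ is odd, and that $G$ is pro-$p$ with injective $p$-th power map (for example, uniform). Then $(L_2)$ splits for $S^*$.*

The next theorem is the main result. It shows that Theorem 3(1) is optimal. Let $\zeta$ be a primitive $p$-th root of unity and put

$$G_2=\mathbb Z_p[\zeta]\rtimes\mathbb Z_p,\qquad G_n=G_2\times G_2\times\mathbb Z_p^{\,n-3}\quad(n\ge3),$$

where $1\in\mathbb Z_p$ acts by multiplication by $\zeta$. These are torsion-free pro-$p$ Lie groups that map onto $\mathbb Z_p$.

**Theorem 4.** *Let $p$ be any prime and let $\Lambda=\mathbb Z_p[[G_n]]$.*

1. *For $n=2$, some element of $K_2(\Lambda)$ is not divisible by $p$ but becomes divisible by $p$ in $K_2(\Lambda[1/p])$. Hence $(L_2)$ does not split for $S^*$.*
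2. *For $n\ge3$, the kernel of $K_n(\Lambda)\to K_n(\Lambda[1/p])$ contains an element of order $p$. Hence $(L_n)$ is not exact for $S^*$.*

Thus integral Gersten injectivity fails for these noncommutative local rings, although both $\Lambda$ and $\Lambda/p$ are regular. Compare Feld's recent example [F], which is commutative but ramified, and concerns finite coefficients.

I do not decide Witte's question for abelian or uniform groups in degrees at least 3. Nor do I decide whether Theorem 2(2) splits integrally in general. All the new results concern completed group rings.

## 2. Proof of Theorem 1

As in [W], we use the following principle. Suppose $\mathcal T\subset\mathcal P$ is thick and $K(\mathcal T)\to K(\mathcal P)$ is null-homotopic. Then the localisation fibre sequence breaks into split exact sequences

$$0\to K_n(\mathcal P)\to K_n(\mathcal P/\mathcal T)\to K_{n-1}(\mathcal T)\to0. \tag{2.1}$$

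Since $Q$ has no $p$-torsion, $\mathbb Z_p$ has a finite resolution $L_\bullet$ by finitely generated projective $\mathbb Z_p[[Q]]$-modules. Put $\varepsilon=\sum(-1)^i[L_i]\in K_0(\mathbb Z_p[[Q]])$.

We first recall why condition 1 is equivalent to $\varepsilon=0$. This computation goes back to Serre [Se2]; see also [AW]. Let $U\subset Q$ be open, normal and uniform. Then $K_0(\mathbb Z_p[[Q]])\cong K_0(\mathbb F_p[Q/U])$, and classes in the latter group are determined by their Brauer characters [Se1, §§16, 18]. By Lazard, $H_i(U,\mathbb F_p)=\bigwedge^i(U/U^p)$. So the Brauer character of $\varepsilon$ is

$$g\mapsto\det(1-\operatorname{Ad}g),$$

for $g\in Q$ of finite order. Such elements represent all $p$-regular classes of $Q/U$. The determinant vanishes exactly when $g$ has infinite centraliser. Elements of infinite order always have infinite centraliser. This proves the equivalence.

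If $\varepsilon\ne0$, take $G=Q$ and $R=\mathbb Z_p$. The class of $L_\bullet$ in $K_0(\mathcal P^H)$ has nonzero image in $K_0(\Lambda)$, so condition 2 fails.

Suppose $\varepsilon=0$. Model $\mathcal P$ by the perfect bounded complexes of projective pseudocompact modules, as in [W]. For a finitely generated projective $\mathbb Z_p[[Q]]$-module $L$, put $E_L(P)=L\hat\otimes_{\mathbb Z_p}P$, with diagonal $G$-action. There is an isomorphism

$$\Lambda\hat\otimes_{R[[H]]}P\cong E_{\mathbb Z_p[[Q]]}(P),\qquad g\otimes x\mapsto\bar g\otimes gx.$$

Completed base change is exact on these categories of perfect complexes [W, §2.2]. Passing to sums and summands, every $E_L$ is an exact functor $\mathcal P^H\to\mathcal P$.

The resolution $L_\bullet\to\mathbb Z_p$ splits continuously over $\mathbb Z_p$. Hence $E_{L_\bullet}(P)\to P$ is a functorial finite resolution. By additivity, $K(\mathcal P^H)\to K(\mathcal P)$ is homotopic to $\sum(-1)^iK(E_{L_i})$. Since $\varepsilon=0$, the modules $\bigoplus L_{2i}$ and $\bigoplus L_{2i+1}$ are stably isomorphic, so this sum is null-homotopic. ∎

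## 3. Proof of Theorem 2

### The Ore condition

We lift it from the graded ring, as in [AB]. We have $x^{p^2}-1\in\mathfrak m^3$ for $x\in N$, so $\operatorname{gr}_{\mathfrak m}R[[N]]$ is a finitely generated commutative $k$-algebra. By the choice of $Z$, the ring $A$ is central in $\operatorname{gr}_I\Lambda$. The latter is finite over $A\otimes_k\operatorname{gr}_{\mathfrak m}R[[N]]$, hence noetherian. As $\Lambda$ is $I$-adically complete, $I$ has the Artin–Rees property [LvO, Ch. II].

Let $s\in S_{\mathfrak p}$ and $b\in\Lambda$, and let $m$ be the class of $b$ in $M=\Lambda/\Lambda s$. Some $f\in A\setminus\mathfrak p$ kills $M/IM$, and hence kills $\operatorname{gr}_IM$. For a lift $\tilde f\in\Lambda$ and large $j$ we get

$$\tilde f^{\,j}m\in I^jM\cap\Lambda m\subset Im.$$

So $(\tilde f^{\,j}-i)b\in\Lambda s$ for some $i\in I$, and $\tilde f^{\,j}-i\in S_{\mathfrak p}$. This is the left Ore condition, and the right one is symmetric. In a noetherian ring, Ore sets are denominator sets.

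We use the localisation theorem [WY, NR] in the following form. For a denominator set $S$, the kernel $\mathcal T$ of $\mathcal P\to\operatorname{Perf}(\Lambda_S)$ is the thick subcategory generated by the cones of elements of $S$, and $K_n(\mathcal T)=K_n(\Lambda,\Lambda_S)$. The map $K_n(\mathcal P/\mathcal T)\to K_n(\Lambda_S)$ is bijective for $n\ge1$ and injective for $n=0$.

Since $S_{\mathfrak p}+I\subset S_{\mathfrak p}$, the surjection $\Lambda_{S_{\mathfrak p}}\to\bar\Lambda_{\mathfrak p}$ has kernel in the Jacobson radical. By Nakayama's lemma, the category $\mathcal T$ for $S_{\mathfrak p}$ is therefore $\{P:\mathfrak p\notin\operatorname{Supp}P\}$. For $S_H$ it is $\mathcal T_{d-1}$.

### Twisting along a curve

The next construction combines Witte's argument with the idea of Quillen's proof of Gersten's conjecture [Q, §7].

Let $\alpha$ be the continuous $R[[t]]$-algebra automorphism of $\Lambda[[t]]$ given by $g\mapsto\chi(g)g$. Give $\Lambda[[t]]$ its usual left $\Lambda$-action and the right $\Lambda$-action through $\alpha$. For a bounded complex $P$ of finitely generated projectives, put $E(P)=\Lambda[[t]]\otimes_{\alpha,\Lambda}P$. Since $\alpha$ is the identity modulo $t$, there is a functorial exact sequence of left $\Lambda$-complexes

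$$0\to E(P)\xrightarrow{\,t\,}E(P)\to P\to0. \tag{3.1}$$

**Lemma 5.** *If $\mathfrak p_\chi\notin\operatorname{Supp}P$, then $E(P)$ is perfect and $\dim\operatorname{Supp}E(P)\le\dim\operatorname{Supp}P+1$.*

*Proof.* Put $M=H_*(\bar\Lambda\otimes P)$ and choose $f\in\operatorname{Ann}_AM$ with $\bar\chi(f)\ne0$. The automorphism $\alpha$ induces an automorphism $\bar\alpha$ of $\bar\Lambda[[t]]$ that preserves $A[[t]]$.

By flatness, $M'=H_*(\bar\Lambda\otimes E(P))$ is the $A[[t]]$-module $M[[t]]$ twisted by $\bar\alpha$. It is finitely generated, has dimension at most $\dim M+1$, and is killed by $\bar\alpha(f)$. Modulo the maximal ideal of $A$, the series $\bar\alpha(f)$ is $\bar\chi(f)\ne0$. By Weierstrass preparation, $M'$ is finite over $A$, and it has the same dimension over $A$ as over $A[[t]]$.

It remains to prove perfectness. The complex $E(P)$ is a bounded complex of flat pseudocompact $\Lambda$-modules. Its lowest nonzero homology is finitely generated modulo $I$, hence finitely generated by the topological Nakayama lemma. Kill this homology by taking the cone of a map from a shifted finite free module, and repeat. This resolves $E(P)$ by finite free modules. As $E(P)$ has finite Tor-dimension, it is perfect. ∎

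By (3.1) and additivity, the inclusion

$$\{P\in\mathcal T_e:\mathfrak p_\chi\notin\operatorname{Supp}P\}\subset\mathcal T_{e+1} \tag{3.2}$$

is null-homotopic on K-theory. Taking $e=d-1$ proves part 1.

Every nonzero $f\in A$ lies outside some $\mathfrak p_\chi$. Indeed, write $k[[Q]]=k[[X_1,\dots,X_d]]$, where $X_i=\gamma_i-1$ for a basis $(\gamma_i)$ of $Q$. Let $X^a$ be the lexicographically least monomial of $f$. Choose positive integers with $m_i>\sum_{j>i}m_ja_j$, and put $\chi(\gamma_i)=1+t^{m_i}$. Then $X^a$ is the unique monomial of $f$ of least weight, so $\bar\chi(f)\ne0$.

For $e<d$, the category $\mathcal T_e$ is the filtered union of its subcategories of complexes supported in $V(f)$, $f\ne0$. Each of these is contained in the source of some inclusion (3.2). K-theory commutes with filtered colimits. Hence

$$0\to K_n(\mathcal T_{e+1})\to K_n(\mathcal T_{e+1}/\mathcal T_e)\to K_{n-1}(\mathcal T_e)\to0$$

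is a filtered colimit of split exact sequences. The case $e=d-1$ is part 2, and splicing the sequences gives part 3. The case $n=0$ gives injectivity on $K_0$.

For $\Lambda[1/p]$, use the bimodule $\Lambda[[t]][1/p]$. The resulting functor takes perfect values on the complexes $P[1/p]$ with $P$ as in Lemma 5, and hence on the thick subcategory they generate. The same arguments then apply. ∎

**Remarks.**

(a) Bounded abelian groups and compact abelian groups are pure-injective. So for $S_H$ the sequence splits with finite coefficients in degrees $n\ge2$. If $k$ is finite, it also splits integrally for $n=1$, because $K_1(\Lambda)$ is profinite [FK, Prop. 1.5.1].

(b) One may take $m_d=1$ and all $m_i$ powers of $p$. Then $\bar\chi$ factors through a quotient $\mathbb Z_p$ of $Q$. So part 2 can also be obtained by applying the colimit argument to Witte's null-homotopy.

(c) Part 2 fails for nonabelian $Q$. Take $G=\mathbb Z_p\rtimes\mathbb Z_p$ with $\gamma h\gamma^{-1}=h^{1+p}$, $H=1$ and $R=\mathbb Z_p$. The unit $1+h+\dots+h^p$ has augmentation $1+p$, so it is nontrivial in $K_1(\Lambda)$. After inverting $h-1$ it is the commutator $\gamma(h-1)\gamma^{-1}(h-1)^{-1}$.

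## 4. Proof of Theorem 3

Let $\pi$ be a uniformiser of $\mathcal O$ and $k$ the residue field. Put $W=W(k)$, $\Lambda_0=W[[G]]$ and $\Omega=k[[G]]$. Choose topological generators $g_1,\dots,g_r$ of $G$. The next lemma uses the logarithmic method of [O1]; compare [SV2] for pro-$p$ groups and odd $p$.

**Lemma 6.** *Let $v\in1+p\Lambda_0$. Suppose that $\det\rho(v)=1$ for every $\overline{\mathbb Q}_p$-representation $\rho$ of a finite quotient of $G$. Then $v=\prod_{i=1}^r[g_i,v_i]$ with $v_i\in1+p\Lambda_0$.*

*Proof.* Suppose that $1+p^ma$, with $m\ge1$, satisfies the determinant hypothesis. We claim that

$$a\equiv\sum_i(g_ia_ig_i^{-1}-a_i)\pmod p\quad\text{for some }a_i\in\Lambda_0. \tag{4.1}$$

By compactness it suffices to show the following: for each finite quotient $\bar G$, the image $\tau(a)$ of $a$ in the $k$-vector space on the conjugacy classes of $\bar G$ is zero.

We have $\operatorname{tr}\rho(\log(1+p^ma))=\log\det\rho(1+p^ma)=0$ for all $\rho$. So $\log(1+p^ma)$ vanishes in the free $W$-module on conjugacy classes. If $p^m>2$, this logarithm is $p^ma$ modulo $p^{m+1}$, and $\tau(a)=0$.

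If $p^m=2$, the logarithm is $2(a-a^2)$ modulo 4, so $\tau(a)=\tau(a^2)$. Modulo commutators, squaring is the map $\sum a_g[g]\mapsto\sum a_g^2[g^2]$. Iterating shows that $\tau(a)$ is supported on classes of elements of odd order. Also, $\det\rho(1+2a)=1$ gives $\operatorname{tr}\rho(a)\equiv0\pmod2$. The reductions of ordinary characters span the $\bar k$-valued functions on these classes [Se1, §§16.1, 18.2]. So again $\tau(a)=0$, and (4.1) is proved.

Now suppose $v=\prod[g_i,v_i]\cdot(1+p^ma)$, starting with $m=1$ and $v_i=1$. The last factor satisfies the determinant hypothesis. Choose $a_i$ as in (4.1) and replace $v_i$ by $v_i(1+p^ma_i)$. Modulo $p^{m+1}$, this adds $p^m(g_ia_ig_i^{-1}-a_i)$ to $[g_i,v_i]$. We thus obtain the same equation with $m+1$ in place of $m$. The $v_i$ converge $p$-adically, which proves the lemma. ∎

**Part 1.** Since $p$ lies in the Jacobson radical, $1+p\Lambda_0$ surjects onto the relative group $K_1(\Lambda_0,p)$. The commutators $[g_i,v_i]$ vanish there, by the relative Whitehead lemma. So Lemma 6 shows that $K_1(\Lambda_0,p)\to K_1(\Lambda_0)$ is injective. By the exact sequence of an ideal, $K_2(\Lambda_0)\to K_2(\Omega)$ is surjective.

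Consequently the reduction $i^*:K_n(\Lambda)\to K_n(\Omega)$ is surjective for $n=2$. It is also surjective for $n=0,1$, because idempotents and invertible matrices lift.

As $G$ has no $p$-torsion, $\Lambda$ and $\Omega$ are noetherian of finite global dimension. Quillen's localisation and dévissage theorems give an exact sequence

$$K_n(\Omega)\xrightarrow{i_*}K_n(\Lambda)\to K_n(\Lambda[1/p])\xrightarrow{\partial}K_{n-1}(\Omega).$$

Additivity applied to $0\to\Lambda\xrightarrow{\pi}\Lambda\to\Omega\to0$ gives $i_*i^*=0$. Thus $i_*=0$ for $n\le2$. Finally, $K_n(\Lambda[1/p])\to K_n(\Lambda_{S^*})$ is injective by Theorem 2.

**Part 2.** Let $C$ be the profinite set of conjugacy classes of $G$. The homomorphism

$$\ell=p^{-1}\log:K_1(\Lambda_0,p)\to W[[C]]$$

is surjective, by the exponential. It is injective by Lemma 6, since for odd $p$ the logarithm is injective on $1+p\overline{\mathbb Z}_p$.

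Let $\Phi$ be the Frobenius-semilinear endomorphism of $W[[C]]$ induced by $g\mapsto g^p$. The integral logarithm $\Gamma=(1-\Phi/p)\log$ is a homomorphism $K_1(\Lambda_0)\to W[[C]]$. This is [O1, Thm. 6.2], in the limit over finite quotients. On $K_1(\Lambda_0,p)$ it equals $(p-\Phi)\ell$.

By hypothesis, the $p$-th power map $C\to C$ is injective. A metrisable profinite set retracts onto any nonempty closed subset, so $\Phi$ has an additive left inverse $\Psi$. The map $\Psi(p-\Phi)=p\Psi-1$ is invertible. Hence $K_1(\Lambda_0,p)$ is a direct summand of $K_1(\Lambda_0)$, and $K_1(\Lambda)\to K_1(\Omega)$ has a section $s$. (For uniform groups, such a section was constructed in [SV2].)

Up to sign, $x\mapsto\{\pi\}\cdot s(x)$ is a section of $\partial:K_2(\Lambda[1/p])\to K_1(\Omega)$. So $K_2(\Lambda)\to K_2(\Lambda[1/p])$ is split injective. By Theorem 2(1), so is $K_2(\Lambda[1/p])\to K_2(\Lambda_{S^*})$. ∎

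## 5. The classes for Theorem 4

In $G_2$, let $g$ be the element $1\in\mathbb Z_p$ and let $c$ be the element $1\in\mathbb Z_p[\zeta]$. Put $h=cg$. Since $1+\zeta+\dots+\zeta^{p-1}=0$, we have

$$g^p=h^p=:z.$$

Since $\zeta-1$ divides $p$, the element $c^p$ is a commutator.

Define integer polynomials

$$u(x)=x^2-x+1+p,\qquad D(x)=\frac{u(x^p)-u(x)^p}{p}.$$

They satisfy

$$u(1)\equiv D(1)\equiv D'(0)\equiv1\pmod p,\qquad\deg D\le2p. \tag{5.1}$$

Thus $w=u(z)$, $a=D(g)$ and $b=D(h)$ are units of $\mathbb Z_p[[G_2]]$, as are $u(g)$ and $u(h)$. Put

$$y=\{w,a\}-\{w,b\}\in K_2(\mathbb Z_p[[G_2]]).$$

The two symbols are formed in the commutative Iwasawa algebras of the closed subgroups generated by $g$ and by $h$.

By the definition of $D$,

$$w=u(g)^p+pa=u(h)^p+pb.$$

After inverting $p$, the Steinberg relation gives $\{u(g)^p/w,\,pa/w\}=0$, and likewise for $h$. That is,

$$\{w,a\}+\{w,p/w\}=p\{u(g),pa/w\},\qquad \{w,b\}+\{w,p/w\}=p\{u(h),pb/w\}.$$

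Subtracting shows that $y$ is divisible by $p$ in $K_2(\mathbb Z_p[[G_2]][1/p])$.

For $n\ge3$, let $c_3$ be the element $c$ of the second factor of $G_n$. Let $c_4,\dots,c_n$ generate the factors $\mathbb Z_p$. Regard each $c_i$ as a class in $K_1$ of the integral group ring of its factor, and form the external product

$$x_n=y\cdot c_3\cdots c_n\in K_n(\mathbb Z_p[[G_n]]).$$

The class of $c_3$ is killed by $p$, because $c^p$ is a commutator. This has three consequences:

* $px_n=0$;
* $x_n$ vanishes in $K_n(\mathbb Z_p[[G_n]][1/p])$;
* if $y$ were divisible by $p$ in $K_2(\mathbb Z_p[[G_2]])$, then $x_3$ would be zero.

Both parts of Theorem 4 therefore follow from the next proposition.

**Proposition 7.** *$x_n\ne0$ for all $n\ge3$.*

## 6. Proof of Proposition 7

We detect $x_n$ in a finite abelian quotient of $G_n$. The invariant is modelled on Oliver's $K_2$-logarithm [O2], but we use the cyclotomic trace so that it works in all degrees.

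Let

$$\Pi=\langle g\rangle\times\Pi',\qquad\Pi'=\langle c_2\rangle\times\dots\times\langle c_n\rangle,$$

where $g$ has order $p^3$, the elements $c_2,c_3$ have order $p$, and $c_4,\dots,c_n$ have order $p^2$. Map $G_n$ onto $\Pi$ by $(g,c)\mapsto(g,c_2)$ on the first factor, $(g,c)\mapsto(1,c_3)$ on the second, and $c_i\mapsto c_i$ on the others. Put $B=\mathbb Z_p[\Pi]$. We keep the same letters for images in $B$, so $h=c_2g$.

### 6.1 Facts about THH

Let $\mathbb T$ be the circle group. Put $T=THH(\mathbb Z_p)$ and $TR^2_*(B)=\pi_*THH(B)^{C_p}$. From now on $d$ denotes Connes' operator, which is induced by the circle action. We use four standard facts.

**(T1)** [HM, H; see Co for $p=2$.] $TR^2_*(B)$ is a graded-commutative ring with $TR_0^2(B)=W_2(B)$, and $d$ is a derivation. There are a ring map $F:TR^2_*(B)\to THH_*(B)$ and an additive map $V$ in the opposite direction, with

$$V(x)x'=V(xFx'),\qquad F[v]=v^p,\qquad F\,d\log[v]=d\log v\quad(v\in B^\times).$$

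Here $[v]$ is the Teichmüller representative and $d\log[v]=[v]^{-1}d[v]$.

**(T2)** [GH] The trace $\operatorname{tr}:K_n(B)\to TR^2_n(B)$ sends $\{v_1,\dots,v_n\}$ to $d\log[v_1]\cdots d\log[v_n]$.

**(T3)** [HM] Equivariantly, $THH(B)\simeq T\wedge X_+$, where $X=\coprod_{v\in\Pi}X_v$ is the cyclic bar construction of $\Pi$. Each $X_v$ is a classifying space for $\Pi$, and its $\mathbb T$-orbits represent $v$. For a $\mathbb T$-CW complex $Y$ there is a natural cofibre sequence

$$(T\wedge Y_+)_{hC_p}\xrightarrow{\mathrm{Nm}}(T\wedge Y_+)^{C_p}\to T\wedge Y^{C_p}_+\xrightarrow{\partial}\Sigma(T\wedge Y_+)_{hC_p}.$$

The map $\mathrm{Nm}$ commutes with $d$, and $V=\mathrm{Nm}\circ q$, where $q$ is the projection to homotopy orbits.

**(T4)** (Bökstedt; see [BM].) After $p$-completion, $T$ is equivalent as a spectrum to $H\mathbb Z\vee\bigvee_{i\ge2}\Sigma^{2i-1}H\mathbb Z/i$.

Let $\iota$ generate $H^0(T;\mathbb F_p)$. Call a cohomology class *decomposable* if it is a sum of positive-degree Steenrod operations applied to other classes. Such a class vanishes on homotopy groups. By (T4):

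* for odd $p$, we have $H^2(T;\mathbb F_p)=0$;
* for $p=2$, we have $Sq^1\iota=0$, the group $H^2(T;\mathbb F_2)$ is spanned by $Sq^2\iota$, and every class in $H^4(T;\mathbb F_2)$ is decomposable.

### 6.2 A detection lemma

The truncation $T\to H\mathbb Z_p\to H\mathbb F_p$ is Borel equivariant. It gives a ring map, commuting with $d$,

$$THH_*(B)\to H_*(X;\mathbb F_p)=\mathbb F_p[\Pi]\otimes H_*(\Pi;\mathbb F_p).$$

For $v\in\Pi$, it sends $d\log v$ to $1\otimes(v)$, where $(v)\in H_1(\Pi;\mathbb F_p)$ is the class of $v$.

Let $\xi_2,\dots,\xi_n\in H^1(\Pi';\mathbb F_p)$ be dual to $c_2,\dots,c_n$, and put $\xi=\xi_2\cdots\xi_n$. Define

$$\lambda:THH_{n-1}(B)\to\mathbb F_p[\Pi]\otimes H_{n-1}(\Pi;\mathbb F_p)\xrightarrow{1\otimes\xi}\mathbb F_p[\Pi]\xrightarrow{\operatorname{pr}}\mathbb F_p[\langle g\rangle].$$

Here $\operatorname{pr}$ discards the group elements outside $\langle g\rangle$. It is $\mathbb F_p[\langle g\rangle]$-linear.

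**Lemma 8.** *If $dV\omega=V\omega'$ in $TR^2_n(B)$, then $\lambda(\omega)=0$.*

*Proof.* Fix $v\in\langle g\rangle$. We show that the coefficient of $v$ in $\lambda(\omega)$ is zero. Put $Y=X_v$, and project $\omega$ and $\omega'$ to the equivariant summand $T\wedge Y_+$. All cohomology has coefficients in $\mathbb F_p$.

*Step 1: a cohomology class.* Since $\pi_1(Y_{h\mathbb T})=\Pi/\langle v\rangle$ maps onto $\Pi'$, the $\xi_i$ define classes on $Y_{h\mathbb T}$, and hence on $Y_{hC_p}$. Let $\theta$ generate $H^1(BC_p)$, and consider $\theta\xi\in H^n(Y_{hC_p})$.

For $\beta\in H^*(Y_{hC_p})$, write $\tilde\beta$ for the pullback of $\iota\times\beta$ along

$$(T\wedge Y_+)_{hC_p}\to H\mathbb Z_p\wedge(Y_{hC_p})_+.$$

The class $\theta$ restricts to zero on $Y$, so $\widetilde{\theta\xi}$ vanishes on $q\omega'$. Under the action map $(\mathbb T/C_p)\times Y\to Y_{hC_p}$, the class $\theta$ pulls back to a generator of $H^1(\mathbb T/C_p)$. The class $\xi$ pulls back to $1\times\xi$, because it comes from $Y_{h\mathbb T}$. So, up to a unit, the value of $\widetilde{\theta\xi}$ on $dq\omega$ is the coefficient of $v$ in $\lambda(\omega)$.

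By (T3), $dq\omega-q\omega'$ lies in $\ker\mathrm{Nm}=\operatorname{im}\partial$. It therefore suffices to prove that $\partial^*\widetilde{\theta\xi}$ is decomposable. We may check this on each connected component $Y_0$ of $Y^{C_p}$.

*Step 2: the boundary map.* By naturality for $Y_0\subset Y$, the restriction of $\partial$ factors as

$$T\wedge Y_{0+}\xrightarrow{\partial_T\wedge1}\Sigma T_{hC_p}\wedge Y_{0+}\to\Sigma(T\wedge Y_+)_{hC_p},$$

where $\partial_T$ is the boundary map for a point. Put $b_j=\partial_T^*\widetilde{\theta^j}\in H^{j+1}(T)$. On $BC_p\times Y_0$, write

$$\xi_i=e_i+\epsilon_i\theta,\qquad e_i\in H^1(Y_0),\quad\epsilon_i\in\mathbb F_p.$$

If $p$ is odd, then $\theta^2=0$. The class in question is then $\pm b_1\times e_2\cdots e_n$, which is zero because $H^2(T)=0$.

*Step 3: the prime 2.* For $i\ge4$ we have $\xi_i^2=0$, because $c_i$ has order 4. Hence $\epsilon_i=0$ and $e_i^2=0$ for $i\ge4$. It follows that multiplication by $e_4\cdots e_n$ commutes with all Steenrod operations. The class in question is the product of $e_4\cdots e_n$ with

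$$b_1\times e_2e_3+b_2\times e+\epsilon_2\epsilon_3\,b_3\times1,\qquad e=\epsilon_3e_2+\epsilon_2e_3.$$

We show that each of these three terms is decomposable. The last one is, by (T4). Since $Sq^1\theta=\theta^2$ and $Sq^1\iota=0$, we have $b_2=Sq^1b_1$. So we may assume $b_1=Sq^2\iota$. Writing $\sim$ for congruence modulo decomposables, the Cartan formula gives

$$Sq^2\iota\times e_2e_3\sim\iota\times e_2^2e_3^2=Sq^1(\iota\times e_2e_3^2)\sim0,$$

$$Sq^1Sq^2\iota\times e\sim Sq^2\iota\times e^2\sim\iota\times e^4=Sq^1(\iota\times e^3)\sim0.$$

This proves the lemma. ∎

### 6.3 The trace of $x_n$

By (T2),

$$\operatorname{tr}(x_n)=d[w]\cdot\Theta,\qquad\Theta=[w]^{-1}\,d\log[a/b]\;d\log[c_3]\cdots d\log[c_n].$$

We have $p\Theta=0$, because $c_3^p=1$ in $\Pi$.

In $W_2(B)$ there is an identity

$$u([z])=[w]+V(D(z)).$$

Indeed, $B$ has no $p$-torsion and both sides have ghost components $(u(z),u(z^p))$. Since $[z]=[g]^p$, the element $d(u([z]))$ is divisible by $p$, so its product with $\Theta$ is zero. The Leibniz rule and (T1) now give

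$$\operatorname{tr}(x_n)=-dV(D(z))\cdot\Theta=-dV\omega+V\omega',$$

where $\omega'=D(z)\,Fd\Theta$ and

$$\omega=D(z)F\Theta=D(z)\,u(z)^{-p}\,d\log(a/b)\;d\log c_3\cdots d\log c_n.$$

By Lemma 8, it remains to show that $\lambda(\omega)\ne0$.

In $\mathbb F_p[\Pi]\otimes H_1(\Pi;\mathbb F_p)$ we have

$$d\log(a/b)=\frac{gD'(g)}{D(g)}\otimes(g)-\frac{hD'(h)}{D(h)}\otimes(h).$$

The class $\xi$ takes the value $0$ on $(g)(c_3)\cdots(c_n)$ and the value $\pm1$ on $(h)(c_3)\cdots(c_n)$. Also $D(z)=D(h)^p$ in characteristic $p$. Therefore

$$\lambda(\omega)=\pm u(z)^{-p}\operatorname{pr}\big(hD'(h)D(h)^{p-1}\big).$$

A power $h^j$ lies in $\langle g\rangle$ exactly when $p\mid j$. Put $J(x)=(D(x^p)-D(x)^p)/p\in\mathbb Z[x]$. Differentiating gives

$$xD'(x)D(x)^{p-1}=x^pD'(x^p)-xJ'(x).$$

Modulo $p$, the polynomial $xJ'(x)$ has no terms with exponent divisible by $p$. Hence

$$\lambda(\omega)=\pm u(z)^{-p}\,z\,D'(z).$$

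By (5.1), $D'$ is nonzero modulo $p$ and has degree less than $2p\le p^2$. Since $z$ has order $p^2$, we get $D'(z)\ne0$ in $\mathbb F_p[\langle g\rangle]$. The other factors are units, so $\lambda(\omega)\ne0$.

Thus $\operatorname{tr}(x_n)\ne0$. This proves Proposition 7 and Theorem 4. ∎
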